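# A short proof of the Gopakumar–Vafa formula for symplectic six-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Ionel–Parker structure theorem and of the integrality of BPS numbers. Modulo the integers, the obstruction to integrality is a weight on regular embedded curves that is conserved in one-parameter families. An elementary argument shows that such a weight is unchanged, up to sign, when the normal Cauchy–Riemann operator is changed. It vanishes for one explicit operator, so it vanishes always. No classification of bifurcations is needed.

## 1. Introduction

Let $(X,\omega)$ be a closed symplectic $6$-manifold. Put
$$\Lambda=\{A\in H_2(X;\mathbb Z): c_1(A)=0,\ \omega(A)>0\},\qquad GW=\sum_{A\in\Lambda}\sum_{g\ge0}GW_{A,g}\,\lambda^{2g-2}q^A .$$
With $y_k=(2\sin(k\lambda/2))^2$, define
$$\mathcal E_h(q)=\sum_{k\ge1}\frac{y_k^{\,h-1}}{k}\,q^k,\qquad Z_g(q)=\sum_{\mu}q^{|\mu|}\prod_{\square\in\mu}y_{\mathrm{hook}(\square)}^{\,g-1},\qquad G_g=\log Z_g ,$$
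where $\mu$ runs over all partitions, including the empty one. The *BPS numbers* $n_{A,h}\in\mathbb Q$ are defined by the triangular system
$$GW=\sum_{A,h}n_{A,h}\,\mathcal E_h(q^A).\tag{1}$$

**Theorem.** *Every $n_{A,h}$ is an integer. Moreover, there are unique integers $e_{A,g}$ such that*
$$GW=\sum_{A,g}e_{A,g}\,G_g(q^A).\tag{2}$$

For $c_1(X)=0$ this is the Structure Theorem of Ionel and Parker [IP], who write $GW^{elem}_g$ for $G_g$. For general $X$ it includes their Theorem 8.3.

### Previous work

Integrality was conjectured by Gopakumar and Vafa [GV]. Zinger [Z] proved it for primitive classes, along with its analogue for $c_1(A)>0$. Ionel and Parker proved the theorem above. Doan, Ionel and Walpuski [DIW] extended their method to show that $n_{A,h}=0$ for large $h$, a statement we do not address. Pardon [P] carried the strategy over to complex threefolds. Bai and Swaminathan [BS] analysed the bifurcations of double covers directly.

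To my knowledge, the existing proofs of the full theorem all use the cluster isotopy theorem [IP, Theorem 7.1] or its extension in [DIW]. Its proof stratifies the wall of non-regular curves and uses a second variation to control the degenerate part of the top stratum. It then builds a two-parameter Kuranishi model and derives wall-crossing formulas for two kinds of paths. This occupies Sections 5.2–7 and Appendix B of [IP].

### What is new

Only the proof is new. Three observations replace the analysis just described.

1. Ordinary transversality, applied to disconnected domains, shows that along a generic path at most one curve is non-regular at each time. Hence there are only countably many curves at each time. We never need all curves to be isolated.
2. A conserved weight agrees up to sign at the two ends of any arc in a one-parameter moduli space, however degenerate the critical points between them.
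3. The single equation $Ds+(|s|^2-t)\eta=0$ supplies all the arcs needed to compare two normal operators.

Working modulo $\mathbb Z$, one coefficient at a time, also removes the bookkeeping of correction terms.

The overall plan is that of [IP], which follows Taubes [T]: localize in the Hausdorff metric, induct, and compare with a model. The model operator comes from Lee and Parker [LP], as in [IP]. The distribution argument in Lemma 1 is due to Oh and Zhu [OZ]. The product expansion in Lemma 5 is a standard device (compare [PT]). Proposition 3 is analogous to the uniqueness of the topological degree [AW]. No result of [IP], [DIW] or [P] is used.

### Results we use

Let $\mathcal J$ be the space of smooth $\omega$-tame almost complex structures. The Cayley transform identifies $\mathcal J$ with the sections of a bundle of open balls over $X$. Convex combinations, cutoffs and perturbations refer to this identification.

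We use the textbook theory of holomorphic curves [MS, W]: Gromov compactness, factorization through simple maps, unique continuation, and the implicit function and Sard–Smale theorems. We also use the following three facts, all of which are inputs to [IP] as well. "Clopen" means closed and open.

**(A) Local contributions** [FO, LT1]. Each clopen subset of the stable map space $\overline M_{B,g}(J)$, $B\in\Lambda$, has a rational contribution to $GW_{B,g}$. Contributions are additive. For a clopen subset of the moduli space over a path in $\mathcal J$, the contributions at the two ends agree.

**(B) Obstruction bundles** [Z, Theorem 1.2]. Let $C\subset X$ be an embedded $J$-holomorphic curve with $[C]\in\Lambda$ and normal operator $D$. Suppose $\rho^*D$ is injective for every $\rho\in\overline M_h(C,d)$. Then the cokernels form an orbibundle $\mathrm{Ob}$, oriented by deforming $D$ to a complex-linear operator. The space $\overline M_h(C,d)$ is clopen in $\overline M_{d[C],h}(J)$ and contributes $\int_{[\overline M_h(C,d)]^{vir}}e(\mathrm{Ob})$. As usual, we identify the symplectic and algebraic virtual classes of $\overline M_h(C,d)$ [LT2, S].

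**(C) Local curves** [BP, §2.2 and Corollary 7.3]. Let $L$ be a line bundle of degree $g-1$ on a smooth curve $C$ of genus $g$. On $\overline M_h(C,d)$, with universal curve $\pi$ and universal map $\rho$, let $E=-R\pi_*\rho^*L$. Its virtual rank is $m=h-1-d(g-1)$. Then
$$\sum_{d\ge1}\sum_h q^d\lambda^{2h-2}\int_{[\overline M_h(C,d)]^{vir}}(-1)^m c_{2m}(E+E^\vee)=G_g(q).$$
This is the connected form of their formula for the anti-diagonal action.

## 2. Generic paths

A *curve* is a pair $(J,C)$, where $J\in\mathcal J$ and $C\subset X$ is a closed, connected, embedded $J$-holomorphic surface with $c_1([C])=0$. Its *type* is $([C],g(C))$. Let $\mathcal M$ be the space of curves with the $C^\infty$ topology, and let $\mathcal M_\tau$ be the part of type $\tau$.

The normal bundle of a curve has degree $2g(C)-2$, and its normal Cauchy–Riemann operator has index $0$. The curve is *regular* if this operator is invertible. Regular curves form an open set, on which $\mathcal M\to\mathcal J$ is a local homeomorphism.

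For a smooth path $\gamma=(J_t)$, put $\mathcal M^\gamma=\{(t,C):(J_t,C)\in\mathcal M\}$. A point of $\mathcal M^\gamma$ is *transverse* if the linearized equation, with $t$ allowed to vary, is surjective. Near such a point $\mathcal M^\gamma$ is a $1$-manifold, and the regular curves are exactly the points where $dt\ne0$.

A $J$-holomorphic map from a closed, **possibly disconnected** Riemann surface is *simple* if its components are somewhere injective and have distinct images. Its injective points are then open and dense. Call $J$ *good* if

* (a) every simple $J$-holomorphic map $u$ with $c_1(u)\le0$ has $c_1(u)=0$ and is an embedding;
* (b) there are only countably many curves $(J,C)$.

If $J$ is good, the image of any stable map with class in $\Lambda$ is a curve. Indeed, its underlying simple components have $c_1\ge0$, hence $c_1=0$. By (a) they are embedded and disjoint, and by connectedness there is only one.

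**Lemma 1.** *Every smooth path $[0,1]\to\mathcal J$ has arbitrarily small perturbations $(J_t)$, with the same endpoints, such that $J_t$ is good for all $0<t<1$, and all $J_t$-curves are regular for almost every $t$.*

*Proof.* Use a separable Banach space of smooth perturbations $K=(K_t)$ that vanish at $t=0,1$, containing bump sections of arbitrarily small support (Floer's $C_\varepsilon$ space; see [W]). At a simple $J_t$-holomorphic map $u$ with $0<t<1$, the universal linearization includes the operator
$$\mathcal L(\xi,K)=D_u\xi+\tfrac12K_t\circ du\circ j .$$
Here $\xi$ lies in a Sobolev space of high order. We claim that $\mathcal L\oplus\ell$ is surjective in each of three cases:

* $\ell=0$, with target the zero space;
* $u(x)=u(x')$ with $x\ne x'$, and $\ell(\xi)=\xi(x)-\xi(x')$;
* $du(x)=0$, and $\ell(\xi)=(\nabla\xi)^{1,0}(x)$.

The range is closed because $D_u$ is Fredholm. Let $(c,\alpha)$ annihilate it, where $c$ is a distribution. Away from the marked points $D_u^*c=0$, so $c$ is smooth there. Taking $K$ supported near the image of an injective point shows that $c$ vanishes at that point, as in [MS, Proposition 3.2.1]. Thus $c$ is supported at the marked points.

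Suppose $c$ is nonzero and of order exactly $k$ at one of them. In a holomorphic coordinate $z$ centred there and a complex trivialization, take
$$\xi=z^a\bar z^{\,b+1}v/(b+1),\qquad a+b=k,\quad v\in\mathbb C^3,$$
times a cutoff function. Then $\ell(\xi)=0$ and $D_u\xi=z^a\bar z^{\,b}v\,d\bar z+O(|z|^{k+1})$. So $c$ kills every homogeneous polynomial of degree $k$, a contradiction. Hence $c=0$. Since $\ell$ is onto, $\alpha=0$, which proves the claim.

By Sard–Smale, for a generic perturbation the following three moduli spaces are cut out transversely over $(0,1)$, for all topological types:

| Moduli space | Dimension |
|---|---|
| simple maps | $2c_1(u)+1$ |
| simple maps with a marked double point | $2c_1(u)+1+4-6$ |
| simple maps with a marked critical point | $2c_1(u)+1+2-6$ |

Spaces of negative dimension are empty, which gives (a).

Two distinct $J_t$-curves together form a simple map. Transversality at this map says that the direct sum of their two cokernels is spanned by the single direction $\partial_t$. Hence at most one $J_t$-curve is non-regular. The regular ones are isolated points of a second countable space, which gives (b).

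The last assertion is Sard's theorem for the function $t$ on $\mathcal M^\gamma$. ∎

Applying the lemma to constant paths shows that good structures with only regular curves are dense in $\mathcal J$.

## 3. Conserved weights

Fix a type $\tau$. A *weight* is a locally constant function $w$ from the regular curves in $\mathcal M_\tau$ to an abelian group. It is *conserved* if
$$\sum_{K_{t_0}}w=\sum_{K_{t_1}}w$$
whenever $\gamma$ is a smooth path of good structures on $[t_0,t_1]$, the set $K\subset\mathcal M_\tau^\gamma$ is compact and open, and the fibres $K_{t_0},K_{t_1}$ consist of regular curves. These fibres are compact and discrete, so the sums are finite.

**Lemma 2.** *Let $w$ be conserved and let $\gamma$ be any smooth path on an open interval. If $\Gamma\subset\mathcal M_\tau^\gamma$ is a compact arc of transverse points with regular endpoints $p,p'$, then $w(p)=\pm w(p')$.*

*Proof.* By the implicit function theorem, $\Gamma$ persists under small perturbations of $\gamma$. The weights of its endpoints do not change. By Lemma 1 we may therefore assume that $J_t$ is good for all $t$ in a neighbourhood of $t(\Gamma)$. Sliding the endpoints slightly, we may also assume by Sard's theorem that $t(p)$ and $t(p')$ are distinct regular values of $t|_\Gamma$.

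For a regular value $c$ of $t|_\Gamma$, let $\sigma(c)$ be the sum of $w$ over $\Gamma\cap t^{-1}(c)$. If $[c,c']$ contains neither $t(p)$ nor $t(p')$, then $\Gamma\cap t^{-1}[c,c']$ is compact and open in the moduli space over $[c,c']$. Hence $\sigma(c)=\sigma(c')$.

Thus $\sigma$ changes only at $t(p)$ and $t(p')$, where it jumps by $\pm w(p)$ and $\pm w(p')$. It vanishes on both sides of $t(\Gamma)$, so the two jumps add up to zero. ∎

### Local models

Fix a curve $(J_0,C)$ and a complex splitting $TX|_C=TC\oplus N$. Identify a neighbourhood of $C$ with a neighbourhood of the zero section of $\mathrm{pr}:N\to C$, compatibly with this splitting. Choose a holomorphic structure $\bar\partial$ on $N$, and let $J_N$ be the resulting complex structure on the total space.

For a smooth fibre-preserving map $F:N\to T^{*0,1}C\otimes N$, not necessarily linear, put
$$J_F=J_N+2i\,F\circ d\,\mathrm{pr},$$
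where the second term takes vertical values. That term has square zero and anticommutes with $J_N$, so $J_F^2=-1$.

A map to $N$ is a pair $(\rho,s)$, where $\rho$ is a map to $C$ and $s$ is a section of $\rho^*N$. It is $J_F$-holomorphic exactly when
$$\rho\text{ is holomorphic}\quad\text{and}\quad\bar\partial s+F(s)\circ d\rho=0.\tag{3}$$

If $F$ vanishes on the zero section, then $J_F=J_0$ on $TX|_C$. So $J_F$ is tame near $C$, and a cutoff joins it to $J_0$ without changing it on a smaller neighbourhood. The same cutoff works for all nearby $F$. We write $J_F\in\mathcal J$ for the result. Taking $F=D-\bar\partial$ realizes any real Cauchy–Riemann operator $D$ on $N$ as the normal operator of $C$.

**Proposition 3.** *Let $w$ be conserved. If $(J_0,C)$ and $(J_1,C)$ are regular curves of type $\tau$, and $J_0=J_1$ on $TX|_C$, then $w(J_0,C)=\pm w(J_1,C)$.*

*Proof.* **Step 1: the weight depends only on the operator.** Among structures equal to $J_0$ on $TX|_C$, the normal operator is an affine function of the $1$-jet along $C$. If two such structures have the same invertible operator $D$, then so does the segment joining them, and $w$ is constant on that segment. We may therefore write $w(D)$. The models $J_{D-\bar\partial}$ show that $w(D)$ is defined and locally constant on all invertible operators.

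**Step 2: a path of operators with small kernels.** Let $D_r$, $0\le r\le1$, be the segment joining the normal operators of $J_0$ and $J_1$. We claim that there are arbitrarily small real-linear bundle maps $v:N\to T^{*0,1}C\otimes N$ such that $D_r+v$ is invertible except at finitely many $r$, where its kernel has dimension one.

Let $0\ne\kappa\in\ker D_r$. Then $v\mapsto v\kappa$ maps onto $\operatorname{coker}D_r$. Otherwise some nonzero $\eta\in\ker D_r^*$ would be orthogonal to every $v\kappa$, forcing $|\kappa|\,|\eta|\equiv0$. This contradicts unique continuation.

The set of $(r,\kappa)$ with $D_r\kappa=0$ and $\|\kappa\|_{L^2}=1$ is compact by the elliptic estimate. So there is a finite-dimensional space $V$ of bundle maps for which
$$(r,\kappa,v)\longmapsto(D_r+v)\kappa\in L^2,\qquad \kappa\in W^{1,2},\quad\|\kappa\|_{L^2}=1,\quad v\in V,$$
is a submersion at all zeros with $v$ small. These zeros have $0<r<1$ and form a manifold of dimension $\dim V$. Over a small regular value $v$ of the projection to $V$, the fibre is compact and zero-dimensional, hence finite. This fibre is the union over $r$ of the unit spheres of $\ker(D_r+v)$, which proves the claim.

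Replace $D_r$ by $D_r+v$. This does not change $w(D_0)$ or $w(D_1)$. It remains to compare the two sides of an exceptional value $r_0$.

**Step 3: crossing $r_0$.** Let $\kappa$ span $\ker D_{r_0}$ and let $\eta$ span $\ker D_{r_0}^*$. Consider the equation
$$D_rs+(|s|^2-t)\,\eta=0\tag{4}$$
for a small section $s$ of $N$ and a small real number $t$, where $|s|$ is the pointwise norm. By (3), it says that the graph of $s$ is holomorphic for a structure $J_{r,t}\in\mathcal J$. The normal operator of $(J_{r,0},C)$ is $D_r$.

At $r=r_0$ and $(s,t)=(0,0)$, the linearization $(\dot s,\dot t)\mapsto D_{r_0}\dot s-\dot t\eta$ is onto, with kernel spanned by $(\kappa,0)$. By the implicit function theorem, for $r$ near $r_0$ the small solutions of (4) form an arc
$$x\longmapsto(s_r(x),t_r(x)),\qquad x=\langle s,\kappa\rangle_{L^2}\in(-\varepsilon,\varepsilon).$$
This arc depends smoothly on $r$ and passes through $(0,0)$ at $x=0$. Its points are transverse for the path $t\mapsto J_{r,t}$.

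For $r=r_0$, pairing (4) with $\eta$ gives
$$t\int_C|\eta|^2=\int_C|s|^2|\eta|^2 .$$
The right side is positive when $x\ne0$, by unique continuation for $\eta$. So $t_{r_0}$ is not constant, and we can fix $x_1\ne0$ with $t_{r_0}'(x_1)\ne0$.

Let $p_r$ be the curve at parameter $x_1$ on the arc for $r$. Then $p_{r_0}$ is regular, so $p_r$ is regular and $w(p_r)=w(p_{r_0})$ for $r$ near $r_0$. For such $r\ne r_0$, apply Lemma 2 between $x=0$ and $x=x_1$:
$$w(D_r)=\pm w(p_r)=\pm w(p_{r_0}).$$
This holds on both sides of $r_0$. ∎

## 4. One computable curve

**Proposition 4.** *For every curve $(J_0,C)$ of genus $g$ there is $J_1\in\mathcal J$, equal to $J_0$ on $TX|_C$, with the following properties. The curve $(J_1,C)$ is regular. Every nonconstant $J_1$-holomorphic stable map into a certain neighbourhood of $C$ has image $C$. These maps contribute $G_g(q^{[C]})$ to $GW$.*

*Proof.* Choose a holomorphic line bundle $L$ with $L^2\cong K_C$. The bundles $N$ and $L\oplus L$ have the same degree, so we may identify them as smooth complex bundles.

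Choose a conformal metric on $C$, written locally as $\varphi|dz|$, and local frames $e$ of $L$ with $e^2=dz$. The formula $R(fe)=\varphi\bar f\,d\bar z\otimes e$ is independent of the choices of $z$ and $e$. Set
$$D(a,b)=(\bar\partial a+Rb,\ \bar\partial b+Ra),\qquad J_1=J_{D-\bar\partial}.$$

Let $\rho:\Sigma\to C$ be a nonconstant holomorphic map from a connected nodal curve, and suppose $(\rho^*D)(a,b)=0$. The product $ab$ is a section of $\rho^*K_C$. It therefore defines a $(1,0)$-form $\theta$ on the normalization of $\Sigma$. In local frames,
$$d\theta=-(|a|^2+|b|^2)\,\rho^*(\varphi\,d\bar z\wedge dz).$$
By Stokes' theorem, $a=b=0$ on every component where $\rho$ is nonconstant. On the other components $a$ and $b$ are constant, so they vanish by connectedness.

Thus $\rho^*D$ is injective. Taking $\rho=\mathrm{id}$ shows that $C$ is regular. By (3), every nonconstant stable map near $C$ has image $C$, since the fibres of $N$ contain no such maps.

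It remains to evaluate the integral in (B). Because $R$ is antilinear, $D$ commutes with the complex structure
$$I(a,b)=(ia,-ib).$$
The same holds with $R$ replaced by $rR$ for $0\le r\le1$. Thus $I$ makes $\mathrm{Ob}$ a complex orbibundle. By homotopy invariance of the index, its $K$-theory class is $E+\overline E$, of rank $2m$, in the notation of (C).

At $r=0$, the structures $I$ and $i$ differ by conjugation on one summand of virtual rank $m$. So the $I$-orientation differs from the orientation in (B) by $(-1)^m$. Hence $e(\mathrm{Ob})=(-1)^mc_{2m}(E+E^\vee)$, and (C) completes the proof. ∎

**Lemma 5.** *There are integers $n_{d,h}(g)$ such that*
$$G_g(q)=\mathcal E_g(q)+\sum_{d\ge2}\sum_{h\ge g}n_{d,h}(g)\,\mathcal E_h(q^d).$$

*Proof.* Put $Q=e^{i\lambda}$, so that $y_k=2-Q^k-Q^{-k}=-(1-Q^k)^2/Q^k$.

Suppose $g\ge1$. The ring $\mathbb Z[y_1]$ consists of the integer Laurent polynomials invariant under $Q\mapsto Q^{-1}$. So $Z_g$ lies in the multiplicative group $1+q\,\mathbb Z[y_1][[q]]$. For $h\ge1$, write $y_1^{h-1}=\sum_jc_jQ^j$. Then
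$$\exp\mathcal E_h(q^d)=\prod_j(1-Q^jq^d)^{-c_j}=1+y_1^{h-1}q^d+O(q^{2d})$$
lies in the same group. Dividing by integer powers of these series removes the coefficients of $q,q^2,\dots$ from $Z_g$ in turn. So $G_g$ is an integer combination of the $\mathcal E_h(q^d)$. Its coefficient of $q$ is $y_1^{g-1}$, which gives the first term. Finally $G_g=O(\lambda^{2g-2})$, so by triangularity only $h\ge g$ occurs.

For $g=0$ we show that $G_0=\mathcal E_0$. Specialize Schur functions at $x_i=Q^{i-1/2}$, $i\ge1$, with $Q$ a formal variable. The hook formula [M, I.3, Example 2, and I.1, Example 2] gives
$$s_\mu s_{\mu'}=\prod_{\square\in\mu}\frac{Q^{\mathrm{hook}(\square)}}{(1-Q^{\mathrm{hook}(\square)})^2}=\prod_{\square\in\mu}\frac{-1}{y_{\mathrm{hook}(\square)}} .$$
Also $(\sum_ix_i^k)^2=-1/y_k$. By the dual Cauchy identity [M, I.4],
$$Z_0=\sum_\mu(-q)^{|\mu|}s_\mu s_{\mu'}=\prod_{i,j}(1-qx_ix_j)=\exp\sum_{k\ge1}\frac{q^k}{k\,y_k}.$$
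In each degree in $q$ this is an identity of rational functions of $Q$, so we may set $Q=e^{i\lambda}$. ∎

## 5. Proof of the theorem

Fix $A\in\Lambda$ and $h\ge0$. Let $T$ be the finite set of types $(B,g)$ with $g\le h$ and $kB=A$ for some integer $k\ge1$. Inverting (1) gives
$$n_{A,h}=\sum_{\tau\in T}c_\tau\,GW_\tau\tag{5}$$
with rational constants $c_\tau$. The same formula extracts the $(A,h)$ BPS coefficient of any series. Order $T$ totally: first by $\omega(B)$, then by $g$, with remaining ties broken arbitrarily.

Let $Y(J)$ be the set of images of the stable maps in $\bigsqcup_{\tau\in T}\overline M_\tau(J)$, with the Hausdorff metric. It is compact by Gromov compactness. If a curve $C$ is the image of a stable map of type $(B,g)$, then
$$B=d[C]\ \text{ for some }d\ge1,\qquad g\ge g(C).\tag{6}$$
So for good $J$, the space $Y(J)$ consists exactly of the curves with type in $T$. It is then a countable metric space, and so has a basis of clopen sets.

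**Lemma 6.** *Let $(J_n,C_n)$ be curves of type $\tau\in T$, and let $(J,C)$ be a curve. Suppose $J_n\to J$, and $C_n\to C$ in the Hausdorff metric. Then $C$ has type at most $\tau$. If it has type $\tau$, the convergence is smooth.*

*Proof.* Any subsequence has a further subsequence converging to a stable map of type $\tau$ with image $C$. The first claim follows from (6). If the types agree, this stable map has degree one onto $C$ and arithmetic genus $g(C)$. Any contracted components would form rational trees, which stability forbids. So the limit is the embedding of $C$, and the convergence is smooth. ∎

### The defect

For any $J$ and any clopen $U\subset Y(J)$, apply (5) to the contributions of the stable maps whose image belongs to $U$. Call the result, reduced modulo $\mathbb Z$,
$$\delta(J,U)\in\mathbb Q/\mathbb Z .$$
It is additive in $U$. We must show that $\delta(J,Y(J))=0$.

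A clopen set can be continued to nearby structures. In the space of compact subsets of $X$, choose disjoint open sets $\mathcal U\supset U$ and $\mathcal U'\supset Y(J)\setminus U$. By Gromov compactness, $Y(J')\subset\mathcal U\cup\mathcal U'$ for all $J'$ in a convex neighbourhood of $J$. So $U(J')=Y(J')\cap\mathcal U$ is clopen, and (A) gives
$$\delta(J',U(J'))=\delta(J,U).\tag{7}$$
If $J_n\to J$, every sequence $C_n\in U(J_n)$ has a subsequence converging to an element of $U$. Lemma 6 therefore gives the following.

> $(*)$ Suppose $U$ consists of curves of type $\ge\tau$. Then so does $U(J')$ for all good $J'$ near $J$. If good structures $J_n$ converge to $J$, every sequence of type $\tau$ curves $C_n\in U(J_n)$ has a subsequence converging smoothly to a type $\tau$ curve in $U$.

### The induction

We prove the following by descending induction on $\tau\in T$.

**Claim.** *If $J$ is good and $U\subset Y(J)$ is a clopen set of curves of type $\ge\tau$, then $\delta(J,U)=0$.*

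Fix $\tau$. Assume that, for every good $J$, the defect vanishes on clopen sets of curves of type $>\tau$. For the largest $\tau$ this is vacuous.

**Step 1: the defect sees only type $\tau$.** Let $J$ be good, and let $Y_\tau\subset Y(J)$ be the set of curves of type $\tau$. Define $Y_{>\tau}$ and $Y_{\ge\tau}$ similarly. By Lemma 6, the last two sets are open, and the Hausdorff and smooth topologies agree on $Y_\tau$.

Let $K$ be compact and open in $Y_\tau$. A *hull* of $K$ is a clopen set $U\subset Y(J)$ with
$$K\subset U\subset K\cup Y_{>\tau}.$$
Hulls exist: the set $K\cup Y_{>\tau}$ is open, so we can cover $K$ by finitely many clopen sets inside it. Two hulls differ by clopen subsets of $Y_{>\tau}$. By the induction hypothesis,
$$\nu(J,K):=\delta(J,U)$$
is independent of the hull. It is additive in $K$, because hulls of disjoint sets meet only in $Y_{>\tau}$.

**Step 2: deformation invariance.** Let $\gamma=(J_t)$ be a smooth path of good structures, and let $K\subset\mathcal M_\tau^\gamma$ be compact and open. We show that $\nu(J_t,K_t)$ is constant.

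Fix $t$ and a hull $U$ of $K_t$, and let $t'$ be close to $t$. Since $K$ is compact, $K_{t'}\subset U(J_{t'})$. Since $K$ is open, $(*)$ shows that every other curve in $U(J_{t'})$ has type $>\tau$. So $U(J_{t'})$ is a hull of $K_{t'}$. By (7), $\nu(J_t,K_t)$ is locally constant, hence constant.

**Step 3: a conserved weight.** For good $J$ and a regular curve $(J,C)$ of type $\tau$, put $w(J,C)=\nu(J,\{C\})$.

Any regular point of $\mathcal M_\tau$ has an open neighbourhood $O$ of regular curves that projects homeomorphically onto a convex open subset of $\mathcal J$. By Lemma 1, good structures are dense in this subset, and any two of them are joined within it by a path of good structures. Apply Step 2 to the lift of such a path to $O$. It shows that $w$ is constant on the points of $O$ lying over good structures.

So $w$ extends uniquely to a weight on all regular curves of type $\tau$. By Step 2 and additivity, this weight is conserved.

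**Step 4: the weight vanishes.** Let $(J_0,C)$ be regular of type $\tau$, and take $J_1$ from Proposition 4. Then $U=\{C\}$ is clopen in $Y(J_1)$. Its defect is the $(A,h)$ BPS coefficient of $G_g(q^{[C]})$ modulo $\mathbb Z$, where $g=g(C)$. This is zero by Lemma 5.

For good $J'$ near $J_1$, let $C'$ be the unique $J'$-curve smoothly close to the regular curve $C$. By $(*)$, the set $U(J')$ is a hull of $\{C'\}$. Hence
$$w(J_1,C)=w(J',C')=\delta(J',U(J'))=\delta(J_1,U)=0 .$$
Proposition 3 now gives $w(J_0,C)=0$.

**Step 5: conclusion.** Let $J$ and $U$ be as in the Claim. By Lemma 1, (7) and $(*)$, we may move $J$ slightly so that it is still good and all its curves are regular. Then $U\cap Y_\tau=U\setminus Y_{>\tau}$ is compact and discrete, hence finite, and $U$ is a hull of it. Therefore
$$\delta(J,U)=\sum_{C\in U\cap Y_\tau}w(J,C)=0 .$$
This proves the Claim.

Taking the least $\tau$, any good $J$, and $U=Y(J)$ gives $n_{A,h}\in\mathbb Z$.

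### The structure formula

By Lemma 5 and the uniqueness of the expansion (1), formula (2) is equivalent to the equations
$$n_{A,h}=e_{A,h}+\sum_{\substack{d\ge2,\ B\in\Lambda\\ dB=A}}\ \sum_{g\le h}n_{d,h}(g)\,e_{B,g}.$$
The sums are finite, and all the numbers $n_{A,h}$ and $n_{d,h}(g)$ are integers. Induction on the largest integer dividing $A$ shows that there is a unique solution $(e_{A,g})$ and that it is integral. The $e_{A,g}$ are determined by $GW$, so they are invariants of $(X,\omega)$. ∎
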